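\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section} \swapnumbers

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\aH}{\alpha_{\rm HJM}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Affine realizations with Lipschitz coefficients]{Affine realizations for HJM term structure models with Lipschitz coefficients}
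\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an HJM interest rate model with Lipschitz coefficients and one driving Wiener process has an affine realization if and only if its volatility is quasi-exponential. No non-degeneracy, boundedness or differentiability assumption is needed. For two Wiener processes the statement is false. We characterize the spaces of curves which generate an affine realization when any number of Wiener processes is allowed, and we list the exceptional spaces of dimension two.
\end{abstract}

\maketitle

\section{Introduction}

The term structure of interest rates at time $t$ is recorded by the forward rates $f(t,T)$, $T \geq t$, from which zero coupon bond prices are recovered as
\begin{align*}
P(t,T) = \exp \bigg( -\int_t^T f(t,s) ds \bigg).
\end{align*}
In the framework of Heath, Jarrow and Morton (HJM) \cite{HJM} each maturity carries its own It\^o process, and it is a basic question when finitely many state variables suffice to describe all of them.

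In the parametrization $r_t(x) = f(t,t+x)$ of \cite{Musiela}, the risk-neutral dynamics are given by the HJMM (Heath--Jarrow--Morton--Musiela) equation
\begin{align}\label{HJMM}
dr_t = \Big( \frac{d}{dx} r_t + \aH(r_t) \Big) dt + \sum_{j=1}^n \sigma^j(r_t) dW_t^j, \qquad r_0 = h_0
\end{align}
on a Hilbert space $H$ of forward curves. Here $W^1,\ldots,W^n$ are independent Wiener processes, and absence of arbitrage prescribes the drift
\begin{align}\label{drift}
\aH(h) = \frac{1}{2} \frac{d}{dx} \sum_{j=1}^n \bigg( \int_0^{\bullet} \sigma^j(h)(\eta) d\eta \bigg)^2.
\end{align}
The model has an \emph{affine realization} generated by a finite dimensional subspace $V \subset H$ if its solutions move in deterministic families of affine spaces $\psi(t) + V$. Filipovi\'c and Teichmann \cite{FT} have shown that, under structural assumptions on the volatility, finite dimensional realizations are necessarily of affine type.

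The volatility $\sigma = (\sigma^1,\ldots,\sigma^n)$ is called \emph{quasi-exponential} if all curves $\sigma^j(h)$ lie in one finite dimensional space which is invariant under $\frac{d}{dx}$. This condition is known to be sufficient for an affine realization, see Bj\"ork and Svensson \cite[Prop.~6.4]{BS}, Bj\"ork and Land\'en \cite{BL} and Tappe \cite[Prop.~6.2]{T10}, \cite[Prop.~6.2]{T15}. The converse has been proved under additional hypotheses. Bj\"ork and Svensson \cite[Props.~5.1, 6.1]{BS} treat constant volatilities and non-degenerate volatilities with one constant direction. Tappe \cite[Prop.~6.1]{T10} considers $n=1$ and $\sigma(h) = \sum_{i=1}^p \Phi_i(h) \lambda_i$ with bounded Lipschitz functionals $\Phi_i$ of class $C^2$. He assumes that either certain first derivatives of the products $\Phi_i \Phi_j$ vanish at a common point, or certain second derivatives are linearly independent. He concludes in \cite[Rem.~6.6]{T10} that the condition is essentially necessary, apart from degenerate examples such as the Cox--Ingersoll--Ross (CIR) model. Further necessity results concern L\'evy driven models \cite{T12} and general equations with constant drift \cite{T15}; the latter do not apply to (\ref{HJMM}) when $\aH$ depends on the state.

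The difficulty is that the primitives of the curves in $V$ solve a system of Riccati equations rather than a linear system, see \cite{DK} and \cite[Thm.~5.3]{T10}. If these primitives and their pairwise products are linearly independent, then the state process is affine \cite{DK}, \cite[Sec.~9.3]{F09}, \cite{T16}. In general they satisfy quadratic relations, and each relation permits a non-affine term in the state process, as shown by Celary, Eisenberg and Eksi \cite[Prop.~3.10]{CEE}. These results leave open whether such relations can produce a model on the whole of $H$ which has an affine realization and is not quasi-exponential.

We answer this question for all models in which $\sigma$ and $\aH$ are Lipschitz continuous, the standard condition for existence and uniqueness of solutions.
\begin{itemize}
\item For $n=1$, an affine realization exists if and only if $\sigma$ is quasi-exponential (Theorem \ref{thm-main}). In fact, a single invariant family $\psi(t) + V$ forces all curves in $V$ to be quasi-exponential (Theorem \ref{thm-rigid}). This removes the non-degeneracy, boundedness and differentiability assumptions from \cite[Prop.~6.1]{T10}.

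\item For arbitrary $n$, the same holds if $\sigma(h) = o(\| h \|^{1/2})$. It fails for $n = 2$ and a smooth volatility of order $\| h \|^{1/2}$ (Theorem \ref{thm-two}). Thus, neither the number of Wiener processes in the first statement nor the growth rate in the second can be increased.

\item We characterize the spaces $V$ which generate an affine realization for some $n$ (Theorem \ref{thm-spaces}). The condition is that the quadratic terms of the Riccati system involve only the coordinates of a curve on a sphere. In dimension two, the exceptional spaces come from the CIR curve with a non-real parameter.
\end{itemize}

Below the growth rate $\| h \|^{1/2}$, and in particular for bounded volatilities, a short scaling argument shows that $V$ is invariant under $\frac{d}{dx}$. At this rate, which is the largest one compatible with a Lipschitz drift along $V$, invariance can fail even for $n=1$. Our proof therefore passes to the complex algebraic variety generated by the solution of the Riccati system, and studies the system near infinity on this variety.

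Section \ref{sec-SPDE} recalls the invariance conditions for general stochastic partial differential equations, and Section \ref{sec-space} fixes the space of forward curves. In Section \ref{sec-Riccati} we prove criteria for solutions of Riccati systems to be quasi-exponential, which we apply to invariant foliations in Section \ref{sec-foliations}. Section \ref{sec-main} contains the characterization of affine realizations, Section \ref{sec-several} treats several Wiener processes, and Section \ref{sec-two} realizations of dimension two. We conclude in Section \ref{sec-conclusion}.

\section{Invariant foliations for general stochastic partial differential equations}\label{sec-SPDE}

The results of this section are variants of \cite[Thm.~2.11]{T10} and \cite[Thm.~1.1]{T15}. We include the proofs, since we need a slightly different formulation.

Let $W$ be an $\R^n$-valued standard Wiener process on a filtered probability space with the usual conditions. Let $A$ generate a $C_0$-semigroup $(S_t)_{t \geq 0}$ on a separable Hilbert space $H$, and let $\alpha,\sigma^1,\ldots,\sigma^n : H \to H$ be Lipschitz continuous. For each $h_0 \in H$ the equation
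\begin{align}\label{SPDE}
dr_t = (A r_t + \alpha(r_t)) dt + \sum_{j=1}^n \sigma^j(r_t) dW_t^j, \qquad r_0 = h_0
\end{align}
has a unique continuous weak solution, and its second moments are locally bounded, see \cite[Thms.~6.5, 7.4]{DZ}. Being a weak solution means that for all $\xi \in \D(A^*)$
\begin{align}\label{weak}
\langle \xi,r_t \rangle = \langle \xi,h_0 \rangle + \int_0^t \big( \langle A^* \xi,r_s \rangle + \langle \xi,\alpha(r_s) \rangle \big) ds + \sum_{j=1}^n \int_0^t \langle \xi,\sigma^j(r_s) \rangle dW_s^j.
\end{align}

\begin{definition}\label{def-real}
Let $V \subset H$ be a finite dimensional subspace.
\begin{enumerate}
\item A \emph{foliation generated by $V$} is a family $\M_t = \psi(t) + V$, $t \geq 0$ with $\psi \in C(\R_+;H)$.

\item It is \emph{invariant} if for all $t_0,t \geq 0$ and $h_0 \in \M_{t_0}$ the solution of (\ref{SPDE}) satisfies $r_t \in \M_{t_0+t}$ almost surely.

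\item Equation (\ref{SPDE}) has an \emph{affine realization generated by $V$} if each $h_0 \in \D(A)$ lies in the leaf $\M_0$ of some invariant foliation generated by $V$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop-tangent}
Let $(\M_t)_{t \geq 0}$ be an invariant foliation generated by $V$. Then $V \subset \D(A)$, and for every $h \in \M_0$ we have
\begin{align}
\label{tan-sigma} \sigma^j(h) &\in V, \quad j=1,\ldots,n,
\\ \label{tan-alpha} Av + \alpha(h+v) - \alpha(h) &\in V, \quad v \in V.
\end{align}
\end{proposition}

\begin{proof}
Let $r$ be the solution starting at $h \in \M_0$, and let $\xi \in \D(A^*) \cap V^{\perp}$. By continuity, almost surely $\langle \xi,r_t \rangle = \langle \xi,\psi(t) \rangle$ for all $t$. Taking expectations in (\ref{weak}) shows that this function is absolutely continuous. Hence the martingale part in (\ref{weak}) has finite variation and vanishes. Since all integrands are continuous, we get
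\begin{align*}
\langle \xi,\sigma^j(h) \rangle = 0 \quad \text{and} \quad \langle A^* \xi,h \rangle + \langle \xi,\alpha(h) \rangle = \frac{d}{dt} \Big|_{t=0} \langle \xi,\psi(t) \rangle.
\end{align*}
The last expression does not depend on $h \in \M_0$. Thus, for $v \in V$ the linear functionals
\begin{align*}
\xi \mapsto \langle \xi,\sigma^j(h) \rangle \quad \text{and} \quad \xi \mapsto \langle A^* \xi,v \rangle + \langle \xi,\alpha(h+v) - \alpha(h) \rangle
\end{align*}
on $\D(A^*)$ vanish on $\D(A^*) \cap V^{\perp}$. As $\dim V < \infty$, each of them has the form $\langle \cdot,w \rangle$ with some $w \in V$. Since $\D(A^*)$ is dense and $A^{**} = A$, we obtain (\ref{tan-sigma}), $v \in \D(A)$ and (\ref{tan-alpha}).
\end{proof}

\begin{proposition}\label{prop-real}
Equation (\ref{SPDE}) has an affine realization generated by $V$ if and only if $V \subset \D(A)$ and (\ref{tan-sigma}), (\ref{tan-alpha}) hold for all $h \in H$. In this case every $h_0 \in H$ lies in the leaf $\M_0$ of an invariant foliation generated by $V$, and for $h_0 \in \D(A)$ we can choose $\psi \in C^1(\R_+;H)$.
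\end{proposition}

\begin{proof}
Necessity follows from Proposition \ref{prop-tangent} and the density of $\D(A)$. Conversely, for $h_0 \in H$ let $\psi$ be the continuous solution of
\begin{align*}
\psi(t) = S_t h_0 + \int_0^t S_{t-s} \alpha(\psi(s)) ds.
\end{align*}
Fix $t_0 \geq 0$ and write $\psi_t := \psi(t_0+t)$. By (\ref{tan-sigma}) and (\ref{tan-alpha}),
\begin{align*}
dY_t = \big( A Y_t + \alpha(\psi_t + Y_t) - \alpha(\psi_t) \big) dt + \sum_{j=1}^n \sigma^j(\psi_t + Y_t) dW_t^j
\end{align*}
is a stochastic differential equation in $V$ with Lipschitz coefficients. For any $Y_0 \in V$, the process $\psi_t + Y_t$ is the weak solution of (\ref{SPDE}) starting at $\psi(t_0) + Y_0$. This proves invariance of $(\psi(t) + V)_{t \geq 0}$.

If $h_0 \in \D(A)$, then $\| \psi(s) - h_0 \| = O(s)$ as $s \to 0$. By Gronwall's inequality $\psi$ is locally Lipschitz, and so is $\alpha \circ \psi$. As $H$ is a Hilbert space, $\alpha \circ \psi$ is the integral of a locally bounded derivative. Hence $\psi$ has the continuous derivative $S_t(A h_0 + \alpha(h_0)) + \int_0^t S_{t-s} (\alpha \circ \psi)'(s) ds$.
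\end{proof}

\begin{remark}
Consequently, Definition \ref{def-real} gives the same notion of an affine realization as \cite{T10}, where $\psi$ is of class $C^1$, and as \cite{T15}, where all $h_0 \in H$ are admitted.
\end{remark}

\section{The space of forward curves}\label{sec-space}

From now on we fix $\beta > 0$. As in \cite{T10}, we let $H$ be the space from \cite[Sec.~5]{F01} of absolutely continuous functions $h : \R_+ \to \R$ with
\begin{align*}
\| h \|^2 := |h(0)|^2 + \int_0^{\infty} |h'(x)|^2 e^{\beta x} dx < \infty.
\end{align*}
We use the following facts from \cite[Thm.~4.1, Lemma~4.2]{T10}. The space $H$ is a separable Hilbert space, and pointwise multiplication $H \times H \to H$ is continuous. The shifts $S_t h = h(t + \cdot)$ form a $C_0$-semigroup with generator $A = \frac{d}{dx}$ and domain $\D(A) = \{ h \in H : h' \in H \}$. Each $h \in H$ has a limit at infinity, and $H^0 := \{ h \in H : h(\infty) = 0 \}$ is closed.

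We write $\I h := \int_0^{\bullet} h(\eta) d\eta$. For $h \in H^0$ we have
\begin{align*}
e^{\beta x/2} |h(x)| \leq \int_0^{\infty} e^{-\beta s/2} \, |h'(x+s)| e^{\beta(x+s)/2} ds,
\end{align*}
and Minkowski's inequality yields the Hardy inequality
\begin{align}\label{Hardy}
\| \I h \|^2 = \int_0^{\infty} |h(x)|^2 e^{\beta x} dx \leq \frac{4}{\beta^2} \| h \|^2, \quad h \in H^0.
\end{align}
Therefore, for $\sigma^1,\ldots,\sigma^n : H \to H^0$ the drift $\aH = \sum_j \sigma^j \, \I \sigma^j$ maps $H$ into $H$, and there is a constant $C$ such that
\begin{align}\label{alpha-growth}
\| \aH(h) \| \leq C \sum_{j=1}^n \| \sigma^j(h) \|^2, \quad h \in H.
\end{align}

\begin{assumption}\label{ass}
The maps $\sigma^1,\ldots,\sigma^n : H \to H^0$ and $\aH : H \to H$ are Lipschitz continuous.
\end{assumption}

By (\ref{Hardy}), this holds for all bounded Lipschitz volatilities with values in $H^0$, and in particular under \cite[Assumption~5.1]{T10}. It also holds for unbounded volatilities like $\sigma(h) = (1 + h(0)^2)^{1/4} \lambda$ with $\lambda \in H^0$.

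\begin{definition}
A function $f \in C^{\infty}(\R_+)$ is \emph{quasi-exponential} if $f,f',f'',\ldots$ span a finite dimensional space. A finite dimensional space of functions is \emph{quasi-exponential} if all its elements are. The volatility $\sigma$ is \emph{quasi-exponential} if all curves $\sigma^j(h)$, $h \in H$, $j=1,\ldots,n$ lie in one such space.
\end{definition}

The quasi-exponential functions are the real exponential polynomials. They extend to entire functions, and they form an algebra which is closed under $\frac{d}{dx}$ and $\I$. If $f \in H$ is quasi-exponential, then its shifts span a finite dimensional subspace of $H$, which contains all derivatives of $f$. So for elements of $H$ our definition agrees with the one in \cite{T10}.

With a finite dimensional subspace $V \subset H$ we associate the space
\begin{align}\label{def-E}
E := \R 1 \oplus \I V
\end{align}
of all primitives, so that $E' := \{ f' : f \in E \}$ equals $V$. We write $f \equiv g$ if $f - g \in E$. For $V \subset \D(A)$, integration shows that condition (\ref{tan-alpha}) is equivalent to
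\begin{align}\label{tan-int}
v + \I \aH(h+v) - \I \aH(h) \equiv 0, \quad v \in V,
\end{align}
where $\I \aH = \frac{1}{2} \sum_j (\I \sigma^j)^2$ by (\ref{drift}).

\section{Riccati systems with quasi-exponential solutions}\label{sec-Riccati}

This section is deterministic. For a space $E$ of functions we denote by $E \cdot E$ the span of all products of two of its elements.

\begin{definition}
A \emph{Riccati space} is a finite dimensional real subspace $E \subset C^1(\R_+)$ with $1 \in E$ and $E' \subset E \cdot E$.
\end{definition}

Let $E$ be a Riccati space with basis $1,\Lambda_1,\ldots,\Lambda_d$, where $d \geq 1$, and let $\equiv$ again denote congruence modulo $E$. The function $\Lambda = (\Lambda_1,\ldots,\Lambda_d)$ solves a system $\Lambda' = P(\Lambda)$, where $P$ is a polynomial map of degree at most two. In particular, $\Lambda$ is real analytic. Hence the algebra
\begin{align*}
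R := \C[\Lambda_1,\ldots,\Lambda_d]
\end{align*}
of functions on $\R_+$ has no zero divisors, and it is closed under differentiation. Let
\begin{align*}
X := \{ z \in \C^d : p(z) = 0 \text{ for all complex polynomials $p$ with } p(\Lambda) = 0 \}
\end{align*}
be the Zariski closure of $\Lambda(\R_+)$. For $a = p(\Lambda) \in R$ and $z \in X$ the value $a[z] := p(z)$ does not depend on the choice of $p$. The maps $a \mapsto a[z]$, $z \in X$ are precisely the $\C$-algebra homomorphisms $R \to \C$.

For $z \in X$ let $z(\tau)$ be the holomorphic solution of $\frac{d}{d\tau} z(\tau) = P(z(\tau))$ with $z(0) = z$, defined on the largest possible open disc around $0 \in \C$. If this disc has finite radius, then $z(\cdot)$ is unbounded on it, because the radius of local existence is uniform for bounded sets of initial values. Furthermore, we have
\begin{align}\label{flow}
z(\tau) \in X \quad \text{and} \quad \frac{d}{d\tau} a[z(\tau)] = a'[z(\tau)], \quad a \in R.
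\end{align}
Indeed, with $D := \sum_i P_i \partial_i$ we have $p(\Lambda)' = (Dp)(\Lambda)$ and $\frac{d}{d\tau} p(z(\tau)) = (Dp)(z(\tau))$ for every polynomial $p$. If $p(\Lambda) = 0$, then $(D^k p)(\Lambda) = 0$ for all $k$, so all Taylor coefficients of $p(z(\tau))$ vanish.

The following lemma is a consequence of the extension theorem in \cite{JEB}. We give a direct proof by the classical trace argument; the facts on integral extensions which it uses can be found in \cite[Chap.~5]{AM}.

\begin{lemma}\label{lemma-finite}
For each $k \in \N$ the space
\begin{align*}
R_k := \Big\{ a \in R : \sup_{z \in X} (1 + |z|)^{-k} |a[z]| < \infty \Big\}
\end{align*}
is finite dimensional.
\end{lemma}

\begin{proof}
By Noether normalization there are algebraically independent $t_1,\ldots,t_s \in R$ such that $R$ is a finitely generated module over $B := \C[t_1,\ldots,t_s]$. Let $\mathbb{K} \subset \mathbb{L}$ be the fraction fields of $B$ and $R$, let $\omega_1,\ldots,\omega_e \in R$ be a basis of $\mathbb{L}$ over $\mathbb{K}$, and let $\Tr : \mathbb{L} \to \mathbb{K}$ be the trace.

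Let $b \in R$. Since $B$ is integrally closed, the minimal polynomial $\mu$ of $b$ over $\mathbb{K}$ belongs to $B[T]$. Thus $\Tr(b) \in B$ and $B[b] \cong B[T]/(\mu)$. A point $u \in \C^s$ and a root $\theta$ of $\mu(u,\cdot)$ therefore define a homomorphism $B[b] \to \C$. It extends to $R$, because $R$ is integral over $B[b]$ and $\C$ is algebraically closed. So $\theta = b[z]$ for some $z \in X$ with $t[z] = u$. As $\Tr(b)(u)$ is a sum of $e$ such roots, we obtain
\begin{align}\label{trace}
|\Tr(b)(u)| \leq e \sup \{ |b[z]| : z \in X, \ t[z] = u \}.
\end{align}
The elements $\Lambda_i$ and $\omega_j$ satisfy monic equations over $B$. Hence $|z|$ and $|\omega_j[z]|$ are bounded on $X$ by $C(1 + |t[z]|)^N$ for some $C$ and $N$. By (\ref{trace}), for $a \in R_k$ the polynomials $\Tr(a \omega_j)$ have degree at most $(k+1)N$. In characteristic zero the trace form is non-degenerate, so the linear map $a \mapsto (\Tr(a \omega_j))_{j=1,\ldots,e}$ is injective. This proves the lemma.
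\end{proof}

\begin{lemma}\label{lemma-growth}
Let $y = (y_0,\ldots,y_p)$ be a vector of elements of $E$ with $y_0 = 1$. Suppose there is a constant $C$ such that
\begin{align}\label{growth}
|y'[z]| \leq C |y[z]| \quad \text{and} \quad |z| \leq C |y[z]|^2 \quad \text{for all $z \in X$.}
\end{align}
Then $E$ is quasi-exponential.
\end{lemma}

\begin{proof}
Let $z \in X$. By (\ref{flow}) and Gronwall's inequality along rays we have $|y[z(\tau)]| \leq e^{C|\tau|} |y[z]|$. Since $y[z]$ is an affine function of $z$, it follows that
\begin{align*}
|z(\tau)| \leq C_1 e^{2C|\tau|} (1 + |z|)^2
\end{align*}
with $C_1$ independent of $z$ and $\tau$. In particular, $z(\cdot)$ is entire. For $a \in E$, relation (\ref{flow}) and Cauchy's estimates on the unit disc give
\begin{align*}
|a^{(k)}[z]| \leq k! \max_{|\tau| = 1} |a[z(\tau)]| \leq k! \, C_a (1 + |z|)^2, \quad k \in \N_0, \ z \in X.
\end{align*}
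So all derivatives of $a$ lie in $R_2$, which is finite dimensional by Lemma \ref{lemma-finite}.
\end{proof}

We now treat the case where $E'$ leaves $E$ in only one direction. The proof uses a rescaling argument of the kind familiar from Zalcman's lemma \cite{Z}.

\begin{proposition}\label{prop-one}
Suppose that $E + E' = E \oplus \R w$ for some $w \notin E$, and that there are $f_1,\ldots,f_k \in E$ and $l < k$ with
\begin{align}\label{two-signs}
w \equiv f_1^2 + \ldots + f_l^2 \quad \text{and} \quad -w \equiv f_{l+1}^2 + \ldots + f_k^2.
\end{align}
Then $E$ is quasi-exponential.
\end{proposition}

\begin{proof}
We define a decreasing sequence of spaces, all containing $1$, by
\begin{align*}
E_0 := E + E', \quad E_1 := E, \quad E_{i+1} := \{ a \in E_i : a' \in E_i \} \quad \text{for $i \geq 1$.}
\end{align*}
For $i \geq 1$, differentiation maps $E_i$ into $E_{i-1}$ and induces an injective map
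\begin{align}\label{injective}
E_i / E_{i+1} \to E_{i-1} / E_i.
\end{align}
Hence all these quotients have dimension at most one. The space $E_{\infty} := \bigcap_i E_i$ is invariant under differentiation. If it contains $f_1,\ldots,f_k$, then by (\ref{two-signs}) the finite dimensional space $E + E_{\infty} \cdot E_{\infty}$ is invariant as well, and we are done.

Otherwise, let $b \geq 1$ be the largest integer with $f_1,\ldots,f_k \in E_b$. Choose $\varphi \in E_b \setminus E_{b+1}$ and a basis $y = (y_0,\ldots,y_p)$ of $E_{b+1}$ with $y_0 = 1$. Then $(y,\varphi)$ is a basis of $E_b$, and by (\ref{injective}) the functions $y,\varphi,\varphi',\ldots,\varphi^{(b-1)}$ form a basis of $E$. We have $E_{b+1}' \subset E_b$, $\varphi^{(b)} \in E + \R w$ and $f_1^2 + \ldots + f_k^2 \in E$. Together with (\ref{two-signs}), this gives linear maps $\ell_0,\ell_1,\ell_2$ and quadratic forms $Q_1,Q_2$ such that
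\begin{equation}\label{system}
\begin{aligned}
y' &= \ell_0(y,\varphi),
\\ \varphi^{(b)} &= Q_1(y,\varphi) + \ell_1(y,\varphi,\ldots,\varphi^{(b-1)}),
\\ 0 &= Q_2(y,\varphi) + \ell_2(y,\varphi,\ldots,\varphi^{(b-1)}).
\end{aligned}
\end{equation}
Here $Q_2$ is the sum of the squares of the real linear forms which express $f_1,\ldots,f_k$ in the basis $(y,\varphi)$. Since some $f_i$ does not belong to $E_{b+1}$, we have $Q_2(0,1) > 0$.

For $z \in X$ we set
\begin{align*}
\rho(z) := \max \Big\{ |y[z]|^{1/b}, \ \max_{0 \leq j < b} |\varphi^{(j)}[z]|^{1/(b+j)} \Big\} \geq 1,
\end{align*}
and we claim that for some constant $C$
\begin{align}\label{claim}
\rho(z)^b \leq C |y[z]|, \quad z \in X.
\end{align}
Suppose not. Then there are $z_m \in X$ such that $\rho_m := \rho(z_m)$ satisfies $\rho_m^{-b} y[z_m] \to 0$. As $y_0 = 1$, we have $\rho_m \to \infty$. Consider the holomorphic functions
\begin{align*}
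\eta_m(\tau) := \rho_m^{-b} \, y[z_m(\tau/\rho_m)], \qquad \chi_{m,j}(\tau) := \rho_m^{-b-j} \varphi^{(j)}[z_m(\tau/\rho_m)], \quad 0 \leq j < b.
\end{align*}
Their initial values satisfy
\begin{align}\label{normalized}
\max \{ |\eta_m(0)|, |\chi_{m,0}(0)|, \ldots, |\chi_{m,b-1}(0)| \} = 1 \quad \text{and} \quad \eta_m(0) \to 0.
\end{align}
By (\ref{flow}) and (\ref{system}) they solve the differential equations
\begin{equation}\label{rescaled}
\begin{aligned}
\dot{\eta}_m &= \rho_m^{-1} \ell_0(\eta_m,\chi_{m,0}),
\\ \dot{\chi}_{m,j} &= \chi_{m,j+1}, \quad 0 \leq j < b-1,
\\ \dot{\chi}_{m,b-1} &= Q_1(\eta_m,\chi_{m,0}) + \ell_{1,m}(\eta_m,\chi_m),
\end{aligned}
\end{equation}
and they satisfy the constraint
\begin{align}\label{constraint}
Q_2(\eta_m,\chi_{m,0}) + \ell_{2,m}(\eta_m,\chi_m) = 0,
\end{align}
where the linear forms
\begin{align*}
\ell_{i,m}(\eta,\chi) := \ell_i \big( \rho_m^{-b} \eta, \rho_m^{-b} \chi_0, \rho_m^{1-b} \chi_1, \ldots, \rho_m^{-1} \chi_{b-1} \big), \quad i=1,2
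\end{align*}
tend to zero as $m \to \infty$. The right-hand sides of (\ref{rescaled}) are bounded on bounded sets, uniformly in $m$. So there is $\varepsilon > 0$, independent of $m$, such that $(\eta_m,\chi_m)$ stays in a fixed ball for $|\tau| < \varepsilon$, as long as it is defined. For fixed $m$, the point $z_m(\tau/\rho_m)$ is a linear function of $(\eta_m(\tau),\chi_m(\tau))$ and thus stays bounded, too. Hence $(\eta_m,\chi_m)$ is defined on the whole disc $|\tau| < \varepsilon$.

By Montel's theorem, a subsequence converges locally uniformly to a holomorphic limit $(\eta,\chi)$. From (\ref{normalized}) and (\ref{rescaled}) we get $\eta(0) = 0$ and $\dot{\eta} = 0$, so $\eta = 0$. Now (\ref{constraint}) yields $Q_2(0,1) \chi_0^2 = 0$. Thus $\chi_0$ vanishes identically, and so do its derivatives $\chi_1,\ldots,\chi_{b-1}$. This contradicts (\ref{normalized}) and proves (\ref{claim}).

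Up to constant factors, $|y'[z]|$ is bounded by $\rho(z)^b$ because of (\ref{system}), and $|z|$ is bounded by $\rho(z)^{2b-1} \leq \rho(z)^{2b}$ because $y,\varphi,\ldots,\varphi^{(b-1)}$ is a basis of $E$. So (\ref{claim}) implies (\ref{growth}), and Lemma \ref{lemma-growth} completes the proof.
\end{proof}

\section{Invariant foliations for the HJMM equation}\label{sec-foliations}

Throughout this section, Assumption \ref{ass} is in force, and $V \neq \{ 0 \}$ is a finite dimensional subspace which generates an invariant foliation $(\M_t)_{t \geq 0}$ for (\ref{HJMM}). We fix $h_0 \in \M_0$ and start with the elementary case of slow growth.

\begin{proposition}\label{prop-slow}
Suppose that
\begin{align}\label{slow}
\lim_{\| h \| \to \infty} \frac{\| \sigma^j(h) \|}{\| h \|^{1/2}} = 0, \quad j=1,\ldots,n.
\end{align}
Then $V$ is invariant under $\frac{d}{dx}$, and hence quasi-exponential.
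\end{proposition}

\begin{proof}
For $v \in V$ and $s > 0$, Proposition \ref{prop-tangent} gives $v \in \D(A)$ and
\begin{align*}
v' + s^{-1} \big( \aH(h_0 + sv) - \aH(h_0) \big) \in V.
\end{align*}
By (\ref{alpha-growth}) and (\ref{slow}), the second term tends to zero as $s \to \infty$.
\end{proof}

Without (\ref{slow}) the rescaled drift may have a non-zero limit, which we describe next. Let $E$ be given by (\ref{def-E}), put $F := \I(V \cap H^0) \subset E$, and fix a norm $|\cdot|$ on the finite dimensional space $E \cdot E \supset E$. By (\ref{tan-sigma}) we can define continuous maps $\gamma_j : V \to F$ and $G : V \to F \cdot F$ by
\begin{align*}
\gamma_j(v) := \I \sigma^j \big( h_0 - \tfrac{1}{2} v \big), \qquad G(v) := \sum_{j=1}^n \gamma_j(v)^2 = 2 \, \I \aH \big( h_0 - \tfrac{1}{2} v \big).
\end{align*}
As $\aH$ takes its values in $H^0$, the map $G$ is Lipschitz continuous by Assumption \ref{ass} and (\ref{Hardy}). Condition (\ref{tan-int}), applied to $-\frac{1}{2} v$, reads
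\begin{align}\label{G}
G(v) \equiv G(0) + v, \quad v \in V.
\end{align}
Hence $E' = V \subset E \cdot E$, that is, $E$ is a Riccati space, and we adopt the notation of Section \ref{sec-Riccati}. A product of two non-zero elements of $E$ is non-zero, and a sum of squares vanishes only if all its terms do. By compactness of unit spheres there is a constant $K$ such that
\begin{align}\label{products}
|f| \, |g| \leq K |fg| \quad \text{and} \quad \sum_{j=1}^n |f_j|^2 \leq K \Big| \sum_{j=1}^n f_j^2 \Big| \quad \text{for all $f,g,f_1,\ldots,f_n \in E$.}
\end{align}

\begin{lemma}\label{lemma-limit}
There are a sequence $s_m \to \infty$ and a Lipschitz map $\Gamma : V \to E \cdot E$ such that $s_m^{-1} G(s_m \, \cdot) \to \Gamma$ locally uniformly. For each $v \in V$ we have $\Gamma(v) \equiv v$, and $\Gamma(v)$ is a sum of $n$ squares of elements of $F$.
\end{lemma}

\begin{proof}
The maps $s^{-1} G(s \, \cdot)$, $s \geq 1$ have a common Lipschitz constant and are bounded at the origin. So the first statement follows from the Arzel\`a--Ascoli theorem, and (\ref{G}) gives $\Gamma(v) \equiv v$. For fixed $v$, the sequences $s_m^{-1/2} \gamma_j(s_m v)$ are bounded in $F$ by (\ref{products}). Along a subsequence they converge, and $\Gamma(v)$ is the sum of the squares of their limits.
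\end{proof}

The following theorem is the central step of the paper.

\begin{theorem}\label{thm-rigid}
If $n = 1$, then $V$ is quasi-exponential.
\end{theorem}

\begin{proof}
For each $v \in V$ we choose $g(v) \in E$ with $g(v)^2 = \Gamma(v)$; it is unique up to sign. Suppose that $V$, and hence $E$, is not quasi-exponential.

\emph{Step 1: Evaluation at infinity.} For $y = (1,\Lambda)$ the second estimate in (\ref{growth}) is trivial, so by Lemma \ref{lemma-growth} the first one fails. Thus there are $z_m \in X$ such that $M_m := |\Lambda'[z_m]|$ satisfies $(1 + |z_m|)/M_m \to 0$. This implies
\begin{align}\label{negligible}
a[z_m] / M_m \to 0 \quad \text{for all $a \in E$.}
\end{align}
The functions $\Lambda_1',\ldots,\Lambda_d'$ span $V$. After passing to a subsequence, $\Lambda'[z_m]/M_m$ converges to a unit vector, and
\begin{align*}
L : V \to \C, \quad L(v) := \lim_{m \to \infty} v[z_m] / M_m
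\end{align*}
is a non-zero $\R$-linear map, which vanishes on $V \cap E$.

Consider the $\R$-linear maps $c_m : E \to \C$, $c_m(f) := M_m^{-1/2} f[z_m]$. Since evaluation at $z_m$ is multiplicative and $\Gamma(v) \equiv v$, relation (\ref{negligible}) gives
\begin{align*}
c_m(g(v))^2 = \Gamma(v)[z_m] / M_m \to L(v), \quad v \in V.
\end{align*}
Hence the maps $c_m$ are bounded on a basis of $\spn \{ g(v) : v \in V \}$, and a subsequence converges on this space. Extending the limit linearly, we obtain an $\R$-linear map $c : E \to \C$ such that
\begin{align}\label{root}
c(g(v))^2 = L(v), \quad v \in V.
\end{align}

\emph{Step 2: The kernel of $L$ is $V \cap E$.} Suppose that $L(v_0) = 0$ for some $v_0 \in V \setminus E$. Then $g_0 := g(v_0)$ is non-zero, because $g_0^2 \equiv v_0$, and $c(g_0) = 0$ by (\ref{root}). Choose $v_1 \in V$ with $L(v_1) \neq 0$. For $\varepsilon > 0$ let $g_{\varepsilon} := \pm g(v_0 + \varepsilon v_1)$, with the sign chosen such that $|g_{\varepsilon} + g_0| \geq |g_0|$. By (\ref{products}) and the Lipschitz continuity of $\Gamma$,
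\begin{align*}
|g_{\varepsilon} - g_0| \, |g_0| \leq K |g_{\varepsilon}^2 - g_0^2| = K |\Gamma(v_0 + \varepsilon v_1) - \Gamma(v_0)| = O(\varepsilon).
\end{align*}
Using (\ref{root}) again, we arrive at
\begin{align*}
\varepsilon |L(v_1)| = |c(g_{\varepsilon})|^2 = |c(g_{\varepsilon} - g_0)|^2 = O(\varepsilon^2),
\end{align*}
which is impossible as $\varepsilon \to 0$.

\emph{Step 3: The map $L$ is not surjective.} Otherwise there are $v_1,v_2 \in V$ such that $v(\theta) := v_1 \cos \theta + v_2 \sin \theta$ satisfies $L(v(\theta)) = e^{i\theta}$. The closed curves
\begin{align*}
u_m : [0,2\pi] \to E, \quad u_m(\theta) := s_m^{-1/2} \gamma_1(s_m v(\theta))
\end{align*}
are continuous. By (\ref{products}) and Lemma \ref{lemma-limit},
\begin{align*}
\min_{\pm} |u_m(\theta) \pm g(v(\theta))|^2 \leq K |u_m(\theta)^2 - \Gamma(v(\theta))| \to 0
\end{align*}
uniformly in $\theta$. In view of (\ref{root}), we get $c(u_m(\theta))^2 \to e^{i\theta}$ uniformly. So for large $m$ the curve $(c \circ u_m)^2$ avoids the origin and has winding number one. But it is the square of a continuous closed curve, so its winding number is even, a contradiction.

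\emph{Step 4.} By Steps 1 and 3, the map $L$ has real rank one. By Step 2, the space $(E + E')/E \cong V/(V \cap E)$ is therefore one-dimensional. For $w \in V \setminus E$ we have $w \equiv g(w)^2$ and $-w \equiv g(-w)^2$. Proposition \ref{prop-one} now shows that $E$ is quasi-exponential, contrary to our supposition.
\end{proof}

\section{Affine realizations and quasi-exponential volatilities}\label{sec-main}

We are ready for our main result.

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass} hold, and suppose that $n = 1$ or that (\ref{slow}) is satisfied. Then the following statements are equivalent:
\begin{enumerate}
\item The HJMM equation (\ref{HJMM}) has an affine realization.

\item Some finite dimensional subspace which contains all curves $\sigma^j(h)$ generates at least one invariant foliation.

\item The volatility $\sigma$ is quasi-exponential.
\end{enumerate}
Moreover, every subspace which generates an affine realization is quasi-exponential.
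\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) follows from Proposition \ref{prop-real}. Theorem \ref{thm-rigid} and Proposition \ref{prop-slow} yield (2) $\Rightarrow$ (3) and the last statement.

The implication (3) $\Rightarrow$ (1) is known \cite[Prop.~6.2]{T15}, and we recall the argument. By (\ref{drift}), the curves $\sigma^j(h)$ and $\aH(h)$, $h \in H$ span a finite dimensional quasi-exponential subspace of $H$. Adding all derivatives, we get a finite dimensional space $V \subset \D(A)$ with $AV \subset V$. It satisfies (\ref{tan-sigma}) and (\ref{tan-alpha}) for all $h \in H$, so Proposition \ref{prop-real} applies.
\end{proof}

\begin{remark}
Let $n=1$ and $\sigma(h) = \sum_{i=1}^p \Phi_i(h) \lambda_i$, where the curves $\sigma(h)$ span the same space as $\lambda_1,\ldots,\lambda_p$. Under Assumption \ref{ass}, an affine realization exists if and only if $\lambda_1,\ldots,\lambda_p$ are quasi-exponential. So the degenerate examples allowed for in \cite[Rem.~6.6]{T10} do not occur among these models. The CIR model is not one of them, since its volatility is defined only on a half space.
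\end{remark}

The next example shows that in Theorem \ref{thm-rigid}, unlike in Proposition \ref{prop-slow}, the space $V$ need not be invariant under $\frac{d}{dx}$. In other words, the quadratic terms of the Riccati system cannot always be removed, although its solution is quasi-exponential.

\begin{example}
Let $\kappa > \beta/2$, $\zeta(x) := e^{(i - \kappa)x}$ and
\begin{align*}
V := \spn \{ \re \zeta, \ \im \zeta, \ |\zeta|^2, \ \re (\zeta^2) \} \subset \D(A).
\end{align*}
The derivative of $\re(\zeta^2)$ does not belong to $V$. Let $\ell$ be a continuous linear functional on $H$ which vanishes on the first three functions and equals one on the fourth. The first three functions lie in $E$, so $v \equiv \ell(v) \re(\zeta^2)$ for $v \in V$. With the principal square root, we define
\begin{align*}
\sigma(h) := 2 \re \big( \Phi(h) \zeta' \big), \qquad \Phi(h) := \sqrt{i - \ell(h)}.
\end{align*}
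Then we have
\begin{align*}
\I \aH(h) = \re \big( \Phi(h)^2 (\zeta - 1)^2 \big) + |\Phi(h)|^2 |\zeta - 1|^2 \equiv -\im(\zeta^2) - \ell(h) \re(\zeta^2).
\end{align*}
As $\Phi$, $\Phi^2$ and $|\Phi|^2$ are Lipschitz continuous, Assumption \ref{ass} holds. Conditions (\ref{tan-sigma}) and (\ref{tan-int}) are satisfied for all $h \in H$, and hence $V$ generates an affine realization.
\end{example}

If solutions with a possibly finite lifetime are admitted, then Lipschitz continuity of $\sigma$ alone is not enough in Theorem \ref{thm-main}.

\begin{example}
Let $\kappa > \beta/2$, $\Lambda(x) := \tanh(\kappa x)$ and $V := \spn \{ \Lambda', (\Lambda^2)' \} \subset \D(A)$, so that $E = \spn \{ 1,\Lambda,\Lambda^2 \}$. Let $\ell$ be a continuous linear functional on $H$ with $\ell(\Lambda') = 0$ and $\ell((\Lambda^2)') = 1$. The volatility
\begin{align*}
\sigma(h) := (\Lambda^2)' + 2 \kappa \ell(h) \Lambda'
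\end{align*}
is affine in $h$. It is not quasi-exponential, because $\Lambda'$ has complex poles. From $\Lambda' = \kappa(1 - \Lambda^2)$ we get $v \equiv -2\kappa \ell(v) \Lambda^3$ for $v \in V$, whereas $\I \aH(h) \equiv \frac{1}{2} \Lambda^4 + 2 \kappa \ell(h) \Lambda^3$. So (\ref{tan-sigma}) and (\ref{tan-int}) hold for all $h \in H$. The drift differs from the affine map $\alpha_0(h) := ( \frac{1}{2} \Lambda^4 + 2 \kappa \ell(h) \Lambda^3 )'$ by a locally Lipschitz map with values in $V$. Let $\psi$ be the mild solution of $\psi' = A\psi + \alpha_0(\psi)$ with $\psi(0) = h_0$. As in the proof of Proposition \ref{prop-real}, the solution of (\ref{HJMM}) stays in $\psi(t) + V$ during its whole lifetime.
\end{example}

\section{Affine realizations for the HJMM equation with several Wiener processes}\label{sec-several}

We now let the number of Wiener processes be arbitrary and impose no growth condition beyond Assumption \ref{ass}. Let $V \subset H$ be a subspace of finite dimension $d \geq 1$, and let $E = \R 1 \oplus \I V$ and $F = \I(V \cap H^0)$ be as before.

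\begin{theorem}\label{thm-spaces}
The following statements are equivalent:
\begin{enumerate}
\item For some $n$ and some $\sigma$ satisfying Assumption \ref{ass}, the space $V$ generates an affine realization for (\ref{HJMM}).

\item For some $n$ and some $\sigma$ satisfying Assumption \ref{ass}, the space $V$ generates an invariant foliation for (\ref{HJMM}).

\item We have $V \subset \D(A)$, and there are $k \in \{ 0,\ldots,d \}$ and linearly independent $f_1,\ldots,f_k \in F$ such that
\begin{align}\label{sphere}
f_1^2 + \ldots + f_k^2 \in E \quad \text{and} \quad V \subset E + \spn \{ f_i f_j : i,j = 1,\ldots,k \}.
\end{align}
\end{enumerate}
If (3) holds with $k \geq 1$, then in (1) we can take $n = k$ and $\sigma$ of class $C^{\infty}$, such that $\| \sigma^j(h) \|^2 \leq C(1 + \| h \|)$ and $\sigma^1(h),\ldots,\sigma^k(h)$ is a basis of $\spn \{ f_1',\ldots,f_k' \}$ for every $h \in H$.
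\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): This holds by definition.

(2) $\Rightarrow$ (3): Proposition \ref{prop-tangent} gives $V \subset \D(A)$. Let $v_1,\ldots,v_d$ be a basis of $V$. By Lemma \ref{lemma-limit}, each of the $2d$ functions $\Gamma(\pm v_i)$ is a sum of squares of elements of $F$. Let $g = (g_1,\ldots,g_N)$ be the list of all these elements, with repetitions. Then
\begin{align*}
\sum_{l=1}^N g_l^2 = \sum_{i=1}^d \big( \Gamma(v_i) + \Gamma(-v_i) \big) \equiv 0 \quad \text{and} \quad v_i \equiv \Gamma(v_i) \in \spn \{ g_1^2,\ldots,g_N^2 \}.
\end{align*}
Let $e = (e_1,\ldots,e_k)$ be a basis of $\spn \{ g_1,\ldots,g_N \}$, and write $g = Me$ with a real matrix $M$ of rank $k$. Then $f := (M^{\top} M)^{1/2} e$ is a basis of the same space, and $\sum_i f_i^2 = \sum_l g_l^2$. This proves (\ref{sphere}).

(3) $\Rightarrow$ (1): If $k = 0$, then $V \subset E$, so $V$ is invariant under $\frac{d}{dx}$ and we can take $\sigma = 0$. Let $k \geq 1$. By (\ref{sphere}) there is a linear map $B$ from $V$ into the symmetric $k \times k$ matrices such that
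\begin{align}\label{def-B}
v + \tfrac{1}{2} f^{\top} B(v) f \equiv 0, \quad v \in V.
\end{align}
We extend $B$ to a continuous linear map on $H$. With the Frobenius norm $|\cdot|$, we put
\begin{align}\label{def-a}
a(h) := B(h) + 2 \big( 1 + |B(h)|^2 \big)^{1/2} \, {\rm Id}, \qquad \sigma^j(h) := \sum_{i=1}^k \big( a(h)^{1/2} \big)_{ij} f_i'.
\end{align}
The map $a$ is smooth and Lipschitz continuous, and $a(h) \geq {\rm Id}$. The matrix square root is smooth on the positive definite matrices. It is Lipschitz continuous on those which are $\geq {\rm Id}$: with $\Delta := a_1^{1/2} - a_2^{1/2}$ we have $a_1 - a_2 = a_1^{1/2} \Delta + \Delta a_2^{1/2}$, and taking the inner product with $\Delta$ gives $2 |\Delta| \leq |a_1 - a_2|$. Hence the maps $\sigma^j : H \to V \cap H^0$ are Lipschitz continuous and have the properties stated in the theorem. Furthermore,
\begin{align*}
\I \aH(h) = \tfrac{1}{2} f^{\top} a(h) f \equiv \tfrac{1}{2} f^{\top} B(h) f,
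\end{align*}
because $f^{\top} f \in E$. The equality shows that $\aH$ is Lipschitz continuous. The congruence and (\ref{def-B}) give (\ref{tan-int}) for all $h \in H$, so Proposition \ref{prop-real} applies.
\end{proof}

\begin{remark}
The second summand of $a(h)$ in (\ref{def-a}) is a non-affine term of the type described in \cite[Prop.~3.10]{CEE}. It belongs to a positive definite quadratic relation, and so it can turn the indefinite linear part $B(h)$ into a covariance matrix on the whole space. Theorem \ref{thm-spaces} says that every generating space which is not invariant under $\frac{d}{dx}$ can be obtained in this way.
\end{remark}

As a consequence, every trajectory of a polynomial vector field on a sphere which converges fast enough occurs in a model with an affine realization.

\begin{corollary}
Let $p : \R^m \to \R^m$ be a polynomial map, and let $y : \R_+ \to \R^m$ be a non-constant solution of $y' = p(y)$ with $|y| = 1$ and $\int_0^{\infty} |y'(x)|^2 e^{\beta x} dx < \infty$. Then there are $n \in \N$ and a volatility satisfying Assumption \ref{ass} such that (\ref{HJMM}) has an affine realization and
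\begin{align*}
y_1',\ldots,y_m' \in \spn \{ \sigma^1(h),\ldots,\sigma^n(h) \} \quad \text{for all $h \in H$.}
\end{align*}
\end{corollary}

\begin{proof}
Let $N := \max \{ 1,\deg p \}$, let $E$ consist of all $q(y)$ with real polynomials $q$ of degree at most $N$, and set $V := E'$. The derivative of any polynomial in $y$ is again a polynomial in $y$, and it is bounded by a multiple of $|y'|$. Hence $V \subset \D(A) \cap H^0$ and $F = \I V$. The elements of $V$ are polynomials in $y$ of degree less than $2N$, so $V \subset E \cdot E$.

Expanding $(1 + |y|^2)^N = 2^N$, we find $\sum_l g_l^2 \in E$, where the $g_l$ are positive multiples of all monomials in $y$ of degree at most $N$. This remains true for the functions $g_l - g_l(0)$, which span $F$. As in the proof of Theorem \ref{thm-spaces}, we obtain a basis $f_1,\ldots,f_d$ of $F$ with $\sum_i f_i^2 \in E$. Thus (\ref{sphere}) holds with $k = d$, and the theorem applies.
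\end{proof}

\section{Two-dimensional realizations for the HJMM equation}\label{sec-two}

Finally, we determine the smallest spaces in Theorem \ref{thm-spaces} which are not quasi-exponential.

\begin{theorem}\label{thm-two}
For a subspace $V \subset H$ with $\dim V \leq 2$ the following statements are equivalent:
\begin{enumerate}
\item The space $V$ satisfies the conditions of Theorem \ref{thm-spaces} and is not quasi-exponential.

\item There are $\kappa > \beta/2$ and $\omega \in \C \setminus \R$ such that
\begin{align}\label{complex-CIR}
V = \spn \{ \re \zeta', \im \zeta' \}, \qquad \zeta(x) = \frac{1}{1 + \omega e^{\kappa x}}.
\end{align}
\end{enumerate}
Each space (\ref{complex-CIR}) generates an affine realization for a smooth volatility with $n=2$ which satisfies Assumption \ref{ass} and $\| \sigma^j(h) \|^2 \leq C(1 + \| h \|)$, and for which none of the curves $\sigma^j(h)$ is quasi-exponential.
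\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1): The function $\zeta$ and all its derivatives are $O(e^{-\kappa x})$, so $V \subset \D(A) \cap H^0$. For $c \in \C \setminus \{ 0 \}$ we have
\begin{align*}
2 \re (c \zeta(x)) = \frac{c}{1 + \omega e^{\kappa x}} + \frac{\bar{c}}{1 + \bar{\omega} e^{\kappa x}}.
\end{align*}
As meromorphic functions of $x$, the two summands have non-empty and disjoint sets of poles. Hence $\dim V = 2$, and no non-zero element of $V$ is quasi-exponential. Direct computation gives
\begin{align*}
\zeta' = \kappa (\zeta^2 - \zeta) \quad \text{and} \quad |\zeta|^2 \im \omega = \im (\omega \zeta).
\end{align*}
So the real functions $f_1,f_2$ with $f_1 + i f_2 = \zeta - \zeta(0)$ satisfy (\ref{sphere}). This proves (1), and the last statement follows from Theorem \ref{thm-spaces} with $k=2$.

(1) $\Rightarrow$ (2): If $k \leq 1$ in (\ref{sphere}), then $V \subset E$, and $V$ is invariant under $\frac{d}{dx}$. Hence $k = \dim V = 2$, so that $V \subset H^0$ and $E = \spn \{ 1,f_1,f_2 \}$. The first condition in (\ref{sphere}) says that $f_1 + i f_2$ lies on a circle. After a translation and a dilation we get a non-constant function $u$ with $|u| = 1$ and $E = \spn \{ 1,\re u,\im u \}$.

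By the second condition in (\ref{sphere}), $u'$ is a complex linear combination of $u^{-2},\ldots,u^2$. So we can write the real function $u'/(iu)$ as $\sum_j c_j u^j$, with $c_j = 0$ unless $-3 \leq j \leq 1$. Since $u$ takes infinitely many values on the unit circle, we have $c_{-j} = \bar{c}_j$ for all $j$. Therefore
\begin{align*}
u' = p(u), \qquad p(z) := i (c_1 z^2 + c_0 z + \bar{c}_1),
\end{align*}
and $c_1 \neq 0$, because $V$ is not quasi-exponential. By (\ref{Hardy}) we have
\begin{align}\label{decay}
\int_0^{\infty} |u'(x)|^2 e^{\beta x} dx < \infty.
\end{align}
Hence $u$ has a limit $u_{\infty}$ on the unit circle, with $u(x) - u_{\infty} = O(e^{-\beta x/2})$ and $p(u_{\infty}) = 0$. The last equation means $c_0 = -2 \re(c_1 u_{\infty})$, so $\kappa := -p'(u_{\infty}) = 2 \im (c_1 u_{\infty})$ is real. By uniqueness of solutions, $u$ never takes the value $u_{\infty}$, and $w := 1/(u - u_{\infty})$ solves
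\begin{align*}
w' = \kappa w - i c_1.
\end{align*}
As $|w|$ grows exponentially, we have $\kappa > 0$ and $w(x) = i c_1 \kappa^{-1} (1 + \omega e^{\kappa x})$ with some $\omega \neq 0$. So $u - u_{\infty}$ is a non-zero complex multiple of $\zeta$, which proves (\ref{complex-CIR}). Finally, $\omega \notin \R$ because $\dim V = 2$, and $\kappa > \beta/2$ by (\ref{decay}).
\end{proof}

\begin{remark}
For $\omega > 0$ the function $\zeta'$ is a multiple of the volatility direction of the CIR model. For $\omega = i$ the space (\ref{complex-CIR}) is spanned by the derivatives of $\tanh(\kappa x)$ and $1/\cosh(\kappa x)$. For any non-real $\omega$, the matrix in (\ref{def-B}) can be chosen as
\begin{align*}
B(y_1 f_1' + y_2 f_2') = -2\kappa \begin{pmatrix} y_1 & y_2 \\ y_2 & -y_1 \end{pmatrix},
\end{align*}
and then (\ref{def-a}) is an explicit formula for the volatility. In contrast to the CIR model, the state process is a non-degenerate diffusion on the whole of $\R^2$, and every initial curve is admissible.
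\end{remark}

\section{Conclusion}\label{sec-conclusion}

For HJM models with Lipschitz coefficients, quasi-exponential volatility is necessary and sufficient for an affine realization if there is one driving Wiener process, or if the volatility grows more slowly than $\| h \|^{1/2}$. With two Wiener processes and growth of order $\| h \|^{1/2}$ there are further models. Their generating spaces are described by condition (\ref{sphere}), and in dimension two by formula (\ref{complex-CIR}).

Our arguments use that the leaves are whole affine spaces, and they do not cover the state spaces with boundary studied in \cite{T16}. We also leave open whether, for one Wiener process, Lipschitz continuity of the drift can be weakened to linear growth.

\end{document}
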